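\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\U}{\mathbf U}
\newcommand{\tU}{\widetilde{\mathbf U}}
\newcommand{\tUi}{\widetilde{\mathbf U}^\imath}
\newcommand{\Dr}{{}^{\mathrm{Dr}}\widetilde{\mathbf U}^\imath}
\newcommand{\f}{\mathbf f}
\newcommand{\bS}{\mathbf S}
\newcommand{\I}{\mathbb I}
\newcommand{\K}{\mathbb K}
\newcommand{\T}{\mathbb T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\Q}{\mathbb Q}
\newcommand{\cN}{\mathcal N}
\newcommand{\cM}{\mathcal M}
\newcommand{\cI}{\mathcal I}
\newcommand{\cR}{\mathcal R}
\newcommand{\cL}{\mathcal L}
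\newcommand{\fP}{\mathfrak P}
\newcommand{\fp}{\mathfrak p}
\newcommand{\hg}{\widehat{\mathfrak g}}
\newcommand{\hL}{\widehat L}
\newcommand{\W}{\mathsf W}
\newcommand{\al}{\alpha}
\newcommand{\de}{\delta}
\newcommand{\Sym}{\operatorname{Sym}}
\allowdisplaybreaks

\begin{document}
\title[Quasi-split affine $\imath$quantum groups]{Drinfeld type presentations for all quasi-split affine $\imath$quantum groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a Drinfeld type presentation of the universal $\imath$quantum group of every quasi-split affine Satake diagram. The Dynkin diagram may be twisted, and the involution may move the affine node. If the involution fixes a special node, the Cartan currents commute. Otherwise the real currents come in multiplets, and the Cartan currents are matrices over an algebra built from augmented $q$-Onsager algebras.
\end{abstract}
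\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{}
An affine Dynkin diagram $\I$ with a diagram involution $\tau$, possibly trivial, determines a quasi-split $\imath$quantum group $\tUi$, a coideal subalgebra of the Drinfeld double $\tU$; cf.\ \cite{Ko14,CLW21}. The affine quantum group has a current presentation in all types, due to Drinfeld and proved by Beck and Damiani \cite{Be94,Da12,Da15}. One would like the same for $\tUi$.

After the construction of root vectors for the $q$-Onsager algebra \cite{BK20}, such presentations were found in untwisted split types \cite{LW21,Z22}. Lu, Wang and Zhang treated the nontrivial involutions fixing the affine node in types $A_2^{(1)}$ \cite{LWZ23} and $A_{2r-1}^{(1)}$, $D_r^{(1)}$, $E_6^{(1)}$ \cite{LWZ24}. Type $A_{2r}^{(1)}$ was added in \cite{LPWZ25}. Lu and Pan \cite{LP26} have since derived these presentations uniformly by means of $\imath$Hopf algebras; see also \cite{ALPV26}.

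These results assume that \emph{the diagram is untwisted} and that \emph{$\tau$ fixes the affine node}. Removing either assumption is posed as a problem in \cite[\S1.4]{LWZ24}. Lu and Pan remark that their method also applies to twisted types, while keeping $\tau(0)=0$.

\subsection{}
We remove both assumptions. Call a node \emph{special} if a diagram automorphism takes it to the affine node.

\medskip\noindent\textbf{Main Theorem.} {\em For every affine Dynkin diagram and every diagram involution $\tau$, the algebra $\tUi$ has the Drinfeld type presentation of Definition~\ref{def:Dr} (Theorem~\ref{thm:main}).
\begin{enumerate}
\item If $\tau$ fixes a special node, there are one real current and one Cartan current for each finite node, and the relations are those of Theorem~\ref{thm:GF}.
\item Otherwise the Cartan currents take values in a subalgebra generated by a torus, a polynomial algebra and augmented $q$-Onsager algebras. The structure constants and relations are given by Theorem~\ref{thm:rest}.
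\end{enumerate}}
\medskip

The new cases in (1) are the split types $A_{2n}^{(2)}$, $A_{2n-1}^{(2)}$, $D_{n+1}^{(2)}$, $E_6^{(2)}$, $D_4^{(3)}$. Part (2) covers the involutions without a fixed special node. They occur in types $A_{2r-1}^{(1)}$, $B_n^{(1)}$, $C_n^{(1)}$, $D_n^{(1)}$, $E_7^{(1)}$, $A_{2n-1}^{(2)}$, $D_{n+1}^{(2)}$.

The difficulty in (2) is that $\tau$ sends some roots to their negatives modulo $\de$, so it preserves no Borel subalgebra of loop type. It does preserve a parabolic subalgebra of loop type, whose Levi factor has only components $A_1^{(1)}$. We filter the root system by the corresponding \emph{level}. Level considerations eliminate almost all terms in the multiplication formula of $\tUi$, and what remains is a Wick rule. A translation in the relative braid group then spreads this rule over all modes. No reduction to affine rank one is needed.

\subsection{}
The multiplication formula is that of the $\imath$Hopf algebra \cite{CLPRW25}, which is closely related to the star product of \cite{KY20}. The idea of deriving current relations from it is that of \cite{LP26}. Our level decomposition is of the Harder--Narasimhan kind used in \cite{BKT14}, and Lemma~\ref{lem:f0} adapts an argument of \cite{SV01}. Proving injectivity after a translation follows \cite{Da15,LW21}.

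\subsection{}
We do not treat Satake diagrams with black nodes, which form the third problem in \cite[\S1.4]{LWZ24}. In case (2) the relations are produced by explicit recursions, and we do not expand them type by type. For $A_1^{(1)}$ with $\tau\ne\mathrm{id}$ there are no real currents, and we only recover the known presentation of the augmented $q$-Onsager algebra \cite{IT10}.

\subsection{}
Section~\ref{sec:pre} fixes conventions and recalls the relative braid group symmetries. Section~\ref{sec:levi} constructs the root vectors and the Levi subalgebra. Section~\ref{sec:Dr} gives the presentation and its explicit forms, and Section~\ref{sec:ver} verifies the relations. One technical lemma is proved in Appendix~\ref{app}.

\section{Affine $\imath$quantum groups and relative braid symmetries}\label{sec:pre}

\subsection{Quantum groups}
Let $(c_{ij})_{i,j\in\I}$ be an affine Cartan matrix, with Kac--Moody algebra $\hg$, Weyl group $W$, root lattice $Q$ and basic imaginary root $\de$. The invariant form $\mu\cdot\nu$ on $Q$ is normalized so that the shortest real roots have square length $2$. Put $v_\beta=v^{\beta\cdot\beta/2}$ and $v_i=v_{\al_i}$. The affine node $0$ is chosen as in \cite{Da15}; in type $A_{2n}^{(2)}$, $\al_0$ is the longest simple root. Put $\I_0=\I\setminus\{0\}$, with Weyl group $W_0$. We work over $\Q(v)$ and write $[a,b]_c=ab-cba$.

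The algebra $\tU$ has generators $E_i,F_i$ and commuting invertible $K_i,K_i'$. Conjugation by $K_i$ or by $K_i'^{-1}$ multiplies $E_j$ by $v^{\al_i\cdot\al_j}$ and $F_j$ by $v^{-\al_i\cdot\al_j}$. The other relations are $[E_i,F_j]=\de_{ij}(K_i-K_i')/(v_i-v_i^{-1})$ and the Serre relations. Put $\U=\tU/(K_iK_i'-1)$. The $E_i$ generate $\U^+$ and the $F_i$ generate $\f$. We define weights by $|F_i|=\al_i=-|E_i|$, and elements are assumed homogeneous whenever weights are used. A superscript $+$ on a subalgebra of $\f$ denotes its augmentation ideal.

Let $r:\f\to\f\otimes\f$ be the homomorphism with $r(F_i)=F_i\otimes1+1\otimes F_i$, for the product $(a\otimes b)(a'\otimes b')=v^{-|b|\cdot|a'|}aa'\otimes bb'$. We write $r(a)=\sum a_1\otimes a_2$ and call $a_1$, $a_2$ the \emph{left} and \emph{right factors} of $a$. Lusztig's symmetric form satisfies
\[
(F_i,F_j)=\de_{ij}/(1-v_i^2),\qquad (a,bc)=\textstyle\sum(a_1,b)(a_2,c).
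\]
It is anisotropic, since $\f$ has an almost orthonormal basis \cite[14.2.3]{Lus93}. Let $F_i\otimes{}_ir(a)$ and $r_i(a)\otimes F_i$ be the components of $r(a)$ with the indicated factors. Then
\begin{equation}\label{eq:comm}
[E_i,a]=\big(r_i(a)K_i-K_i'\,{}_ir(a)\big)/(v_i-v_i^{-1}).
\end{equation}

Let $T_i$ be Lusztig's automorphism $T''_{i,1}$ and $S_i=T_i^{-1}$. For a reduced word $w=s_{i_1}\cdots s_{i_k}$ put $S_w=S_{i_1}\cdots S_{i_k}$. We use the following facts; see \cite[Chapters 38, 40]{Lus93} and \cite{Ki17}.
\begin{itemize}
\item[(B1)] $\f\cap S_i^{-1}\f=\ker{}_ir$, and $S_i$ maps it isometrically onto $\ker r_i$.
\item[(B2)] If $a$ and $S_wa$ lie in $\f$, then so does each $S_{i_j}\cdots S_{i_k}a$.
\item[(B3)] The ordered monomials in the root vectors $S_{i_1}\cdots S_{i_{j-1}}F_{i_j}$ form a basis of a subalgebra $\f(w)$ depending only on $w$. Multiplication $(\f\cap S_w\f)\otimes\f(w)\to\f$ is a bijective isometry. The same holds with $T_i$ in place of $S_i$ and the two factors interchanged.
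\end{itemize}

\subsection{Multiplication in $\tUi$}
Let $\tau$ be a diagram automorphism with $\tau^2=1$. The algebra $\tUi\subset\tU$ is generated by $B_i=F_i+E_{\tau i}K_i'$ and the algebra $\T$ generated by the $k_i^{\pm1}$, where $k_i=K_iK'_{\tau i}$. Define a basis $\{\K_\mu\}_{\mu\in Q}$ of $\T$ by
\begin{equation}\label{eq:K}
\K_0=1,\qquad \K_\mu\K_\nu=v^{-\mu\cdot\tau\nu}\K_{\mu+\nu}
\end{equation}
and $\K_{\al_i}=-v_iv^{\al_i\cdot\al_{\tau i}}k_i$. The algebra $\tU$ is spanned by the monomials $aK_\mu K'_\nu e$ with $a\in\f$ and $e\in\U^+_\gamma$, $\gamma\in\N\I$. Let $\pi:\tU\to\f\,\T$ be the projection that keeps those with $\gamma=0$ and $\nu=\tau\mu$.

\begin{proposition}[cf.\ \cite{CLPRW25,KY20}]\label{prop:star}
The map $\pi:\tUi\to\f\,\T$ is bijective. Its inverse $\xi$ satisfies $\K_\mu\xi(a)=v^{(\tau\mu-\mu)\cdot|a|}\xi(a)\K_\mu$ and
\begin{equation}\label{eq:star}
\xi(a)\xi(b)=\sum v^{|a_1|\cdot(|a_2|+|b_1|)}\,(a_1,\tau b_2)\,\xi(a_2b_1)\,\K_{|b_2|}\qquad(a,b\in\f).
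\end{equation}
\end{proposition}

\begin{proof}
We match conventions. Let $H=\bigoplus_\mu\f h_\mu$ be the Hopf algebra with group-like $h_\mu$, with $h_\mu a=v^{-\mu\cdot|a|}ah_\mu$ and with $\Delta(a)=\sum a_1h_{|a_2|}\otimes a_2$. It has the Hopf pairing $\varphi(ah_\mu,bh_\nu)=v^{-\mu\cdot\nu}(a,b)$. By the pairing axioms, $a*b=\sum\varphi(a_{(1)},\tau b_{(2)})a_{(2)}b_{(1)}$ is associative. Identify $a\K_\mu$ with $a*h_\mu=v^{-|a|\cdot\tau\mu}ah_\mu$. Then $a*b$ is given by the right side of \eqref{eq:star}, with $\xi$ omitted.

By \eqref{eq:comm}, left multiplication by $B_i$ never decreases $\gamma$ or $\nu-\tau\mu$, and
\[
\pi(B_ib)=F_ib+v^{\al_i\cdot|b|}(v_i-v_i^{-1})^{-1}r_{\tau i}(b)k_{\tau i}=F_i*b .
\]
Also $\pi$ is $\T$-linear on both sides. Hence $\pi:\tUi\to(H,*)$ is a homomorphism. The monomials in the $B_i$ that correspond to a monomial basis of $\f$ form a $\T$-basis of $\tUi$ \cite{Ko14,CLW21}, and $\pi$ is unitriangular on them.
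\end{proof}

\subsection{Relative braid group symmetries}
For a $\tau$-orbit $J$ of finite type, let $w_J$ be the longest element of its Weyl group. Every $\tau$-invariant $w\in W$ is a product $w_{J_1}\cdots w_{J_m}$ in which the lengths add \cite[Appendix]{Lus03}.

\begin{theorem}[\cite{WZ23,Z23}]\label{thm:braid}
There is an automorphism $\bS_J$ of $\tUi$, denoted $\mathbf T'_{i,-1}$ there, with the following properties. It sends $\K_\mu$ to a multiple of $\K_{w_J\mu}$, and it sends each $B_j$, $j\in J$, into $B_{j'}\T$ for some $j'\in J$. Moreover
\begin{equation}\label{eq:int}
\bS_J(u)\Upsilon_J=\Upsilon_J\,\mathcal S_J(u)\qquad(u\in\tUi).
\end{equation}
Here $\Upsilon_J=1+\sum_{0\ne\gamma\in\N J}\Upsilon^\gamma$ with $\Upsilon^\gamma\in\U^+_\gamma$. The map $\mathcal S_J$ is the conjugate of $S_{w_J}$ by an automorphism, defined over an extension field, that fixes all $F_i$ and rescales $E_i,K_i,K_i'$.
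\end{theorem}

A result of the next kind appears in \cite{CLPRW25}. Appendix~\ref{app} gives a proof in our conventions.

\begin{lemma}\label{lem:compat}
Let $w=w_{J_1}\cdots w_{J_m}$ with lengths adding. If $a$ and $S_wa$ lie in $\f$, then $\bS_{J_1}\cdots\bS_{J_m}\xi(a)=\xi(S_wa)$.
\end{lemma}

\section{Root vectors and the Levi subalgebra}\label{sec:levi}

\subsection{Levels}
Choose a $\tau$-invariant linear form $d_1:Q\to\mathbb R$ with $d_1(\de)=0$ that vanishes on a real root $\beta$ only if $\beta+\tau\beta\in\Z\de$. A generic one will do. Choose $w\in W_0$ with $d_1(w\al_i)\ge0$ for all $i\in\I_0$, and put $L=\{i\in\I_0\mid d_1(w\al_i)=0\}$. The \emph{level} is the linear form $d$ given by
\[
d(\de)=0,\qquad d(w\al_i)=0\ \ (i\in L),\qquad d(w\al_i)=1\ \ (i\in\I_0\setminus L).
\]
If $\tau(0)=0$ we take $d_1(\al_i)=1$ for $i\in\I_0$, so that $w=1$ and $L=\emptyset$.

The root spaces of positive level form the (twisted) loop algebra of a parabolic nilradical. Therefore
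\begin{equation}\label{eq:gen}
\textstyle\bigoplus_{d(\beta)>0}\hg_\beta\ \text{ is generated by }\ \bigoplus_{d(\beta)=1}\hg_\beta .
\end{equation}
So the roots of level one are the indecomposable roots with $d_1>0$. They are permuted by $\tau$, and hence $d\circ\tau=d$.

Let $\hL$ be the base of the positive real roots of level zero. It is $\tau$-stable, and $a+\tau a\in\Z\de$ for $a\in\hL$. Any other $b\in\hL$ has $b\cdot a\le0$ and $b\cdot\tau a\le0$ with sum zero, so both vanish. Thus $\hL$ is a disjoint union of diagrams $\{a,\tau a\}$ of type $A_1^{(1)}$, one for each node of $L$. In particular no two nodes of $L$ are adjacent.

\subsection{A decomposition of $\f$}
For a suitable $N>0$, the translation $t\beta=\beta+Nd(\beta)\de$ lies in $W$. It is $\tau$-invariant, and $\ell(t^n)=n\ell(t)$. Fix $t=w_{J_1}\cdots w_{J_m}$ with lengths adding, and put
\[
S=S_t,\qquad \bS=\bS_{J_1}\cdots\bS_{J_m}.
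\]
Then $S$ commutes with $\tau$. Define
\[
\f_>=\textstyle\bigcup_{n>0}\f(t^n),\qquad \f_0=\bigcap_{n\in\Z}S^n\f,\qquad \cN=\bigcup_{n>0}S^{-n}\f_>\subset\U .
\]
Define $\f_<$ like $\f_>$, using $T_i$ and $t^{-1}$. The root vectors of $\f_>$ and $\f_<$ correspond to the positive roots of positive and of negative level, respectively. All weights of $\f_0$ have level zero.

Let $V\subset\cN$ and $V_+\subset\f_>$ be the components of level one. We extend the form from $V_+$ to $V$ by $S$-invariance. Then $V$ has an orthogonal basis of \emph{real root vectors} $x_\beta$, indexed by all roots $\beta$ of level one, with $(x_\beta,x_\beta)=1/(1-v_\beta^2)$.

The next lemma does not use $\tau$. It holds for any linear $d:Q\to\Z$ with $d(\de)=0$.

\begin{lemma}\label{lem:dec}
Multiplication $\f_<\otimes\f_0\otimes\f_>\to\f$ is a bijective isometry. An element $a\in\f$ lies in $\f_0\f_>$ if and only if all its left factors have level $\ge0$. It lies in $\f_>$ if and only if all its nonscalar left factors have level $>0$.
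\end{lemma}

\begin{proof}
Compare (B3) for $t^n$ and for $t^{2n}$, using (B2), and apply $S^{-n}$. This gives
\[
\f\cap S^{-n}\f=(S^{-n}\f\cap\f\cap S^n\f)\,\f(t^n).
\]
Combine this with the last part of (B3) and let $n\to\infty$ in each weight space. This proves the first claim. By symmetry $\f_<\f_0=\bigcap_{n\ge0}S^n\f$, which is a subalgebra.

The element $a$ has no left factor of weight $\mu$ exactly when $a\perp\f_\mu\f$. The right ideal generated by the weight spaces of negative level is $\f_<^+\f_0\f_>$. The one generated by the nonzero weights of level $\le0$ is $(\f_<\f_0)^+\f_>$. Take orthogonal complements.
\end{proof}

It follows that $\tau$ preserves $\f_0$, $\f_>$ and $V$. By coassociativity, for $m\in\f_0$ the part $r_0(m)$ of $r(m)$ in levels $(0,0)$ lies in $\f_0\otimes\f_0$. For $x\in V_+$, the part of $r(x)$ in levels $(1,0)$ lies in $V_+\otimes\f_0$. The map $r_0$ is multiplicative, and it is adjoint to the product of $\f_0$.

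\begin{lemma}\label{lem:std}
A product of operators $S_i$ carries $S,\f_0,\cN,V$ and their forms to the corresponding objects for the dominant form $d\circ w$.
\end{lemma}

\begin{proof}
Suppose $d(\al_i)<0$ with $i\in\I_0$. Then $t$ has a reduced word ending in $i$. Moving this letter to the front gives a reduced word for $s_its_i$, which is the translation attached to $d\circ s_i$. So the new $S$ is $S_iSS_i^{-1}$. By (B1) and (B2), $S_i$ carries $\f_0,\cN,V$ isometrically to the new objects. Repeat until the form is dominant.
\end{proof}

We call the result the \emph{standard position}. There $\tau$ becomes its conjugate by this product of braid operators.

\subsection{The algebra $\f_0$}
Let $\fP\subset\f_0$ be the space of primitive elements for $r_0$. It is the orthogonal complement of $(\f_0^+)^2$ in $\f_0^+$, so it generates $\f_0$. Let $\fp$ be the sum of its components with weights in $\Z\de$; these are the \emph{imaginary root vectors}.

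By Lemma~\ref{lem:dec}, the character of $\f_0$ is $\prod(1-e^\beta)^{-\operatorname{mult}\beta}$, taken over the positive roots of level zero. So each $a\in\hL$ is the weight of a line in $\f_0$, and this line is primitive. Choose $F_a$ on it with $\tau F_a=F_{\tau a}$ and $(F_a,F_a)=1/(1-v_a^2)$. This is possible because in standard position one member of each pair is a simple root.

\begin{lemma}\label{lem:f0}
The space $\fP$ is spanned by $\fp$ and the $F_a$. The defining relations of $\f_0$ say that $\fp$ is central and that the $F_a$ satisfy the Serre relations of $\hL$. Moreover $\dim\fp_{m\de}$ equals $\operatorname{mult}(m\de)$ minus the number of pairs $\{a,\tau a\}$ with $m\de\in\Z(a+\tau a)$.
\end{lemma}

\begin{proof}
Let $\f_0'$ be generated by $\fp$ and the $F_a$. Since the form is anisotropic, $\f_0'$ is the free algebra on these primitive elements modulo the radical of the induced form. The weights of $\fp$ are orthogonal to all weights. So $\f_0'$ is the tensor product of $\Sym\fp$ with Lusztig's algebra for $\hL$, which has the Serre presentation \cite[33.1.3]{Lus93}.

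The characters of $\f_0'$ and $\f_0$ are thus products $\prod(1-e^\beta)^{-n_\beta}$ whose exponents agree for $\beta\notin\Z\de$. If the algebras differed, a weight $\mu$ of least height where they differ would lie in $\Z\de$. But then $(\f_0)_\mu=(\f_0^+)^2_\mu+\fp_\mu\subset\f_0'$. Hence $\f_0'=\f_0$, and comparing exponents gives $\dim\fp_{m\de}$.
\end{proof}

\subsection{Real root vectors and their contractions}
\begin{lemma}\label{lem:N}
\begin{enumerate}
\item The algebra $\cN$ is generated by $V$.
\item For $p\in\fP$ and $x\in V$, the element $e_p(x):=xp-v^{-|x|\cdot|p|}px$ lies in $V$. The multiplication maps from $\cN\otimes\f_0$ and from $\f_0\otimes\cN$ to $\U$ are injective and have the same image.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Use induction on the level. Let $F_\beta\in\f_>$ be a root vector of level $\ge2$. By \eqref{eq:gen}, $\hg_\beta=[\hg_{\beta'},\hg_{\beta''}]$ for some roots of positive level. After applying a power of $S$ we may assume that $\beta'$ and $\beta''$ are positive. Then $[F_{\beta'},F_{\beta''}]$ equals $cF_\beta$ plus a combination of ordered products of at least two root vectors, each of smaller level. At $v=1$ the ordered monomials specialize to linearly independent PBW monomials, so $c\ne0$.

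(2) Let $y\in\f_>$. In both $r(yp)$ and $v^{-|y|\cdot|p|}r(py)$, the only term whose left factor is nonscalar of level $\le0$ is $v^{-|y|\cdot|p|}p\otimes y$. So $e_p(y)\in\f_>$ by Lemma~\ref{lem:dec}. Since $\fP$ generates $\f_0$, we get $\f_>\f_0=\f_0\f_>$. Weight spaces are finite dimensional, so both products are tensor products. Now apply $S^{-n}$.
\end{proof}

Let $x\triangleleft m$ be the component of $xm$ in $V$ along $\f_0^+V$. This is a right action of $\f_0$, with $x\triangleleft p=e_p(x)$. Let $e_p^*$ be the adjoint of $e_p$ on $V$. For $x,x'\in V$, define the \emph{contraction} $\partial_x(x')\in\f_0$ by
\begin{equation}\label{eq:contr}
(\partial_x(x'),m)=v^{|x|\cdot|m|}(x\triangleleft m,x')\qquad(m\in\f_0).
\end{equation}
All these operations are compatible with $S$. For $x,x'\in V_+$ we have $(x\triangleleft m,x')=(xm,x')$, because $\f_0^+V_+\perp V_+$. Hence, for $x,x'\in V_+$,
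\begin{equation}\label{eq:stable}
\partial_x(x')=\sum v^{|x_1'|\cdot|x_2'|}(x,x_1')x_2',\qquad
e_p^*(x)=\sum x_1(x_2,p)\ \text{ if }|x|-|p|\in\N\I .
\end{equation}

\subsection{The Levi subalgebra}
Put $\cM=\xi(\f_0)\T$. Write $B(p)=\xi(p)$ for $p\in\fP$, and $B_a=B(F_a)$.

If $a,b\in\f_0$ in \eqref{eq:star}, then $a_1$ has level $\ge0$ and $b_2$ has level $\le0$. So only $r_0$ contributes, and $\cM$ is a subalgebra. For $p\in\fP$ we obtain
\begin{equation}\label{eq:wick0}
\xi(mp)=\xi(m)B(p)-\xi(\partial_{\tau p}m)\K_{|p|}.
\end{equation}
Here $\partial_p(p')=(p,p')$ for $p'\in\fP$, and $\partial_p(mm')=v^{|p|\cdot|m'|}\partial_p(m)m'+m\,\partial_p(m')$. This recursion expresses every $\xi(m)$ in terms of the $B(p)$ and $\K_\mu$.

\begin{proposition}\label{prop:M}
The algebra $\cM$ is generated by the $\K_\mu$ and by $B(p)$, depending linearly on $p\in\fP$. Its defining relations are \eqref{eq:K} and
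\begin{align}
&\K_\mu B(p)=v^{(\tau\mu-\mu)\cdot|p|}B(p)\K_\mu,\notag\\
&[B(p),B(p')]=0\ \ (p\in\fp,\ p'\in\fP),\qquad [B_a,B_b]=0\ \ (b\ne\tau a),\notag\\
&\sum_{s=0}^3(-1)^s\begin{bmatrix}3\\s\end{bmatrix}_{v_a}B_a^{3-s}B_{\tau a}B_a^s=(v_a+v_a^{-1})(v_a^3-v_a^{-3})B_a(\K_a-\K_{\tau a})B_a .\label{eq:aug}
\end{align}
\end{proposition}

The relations \eqref{eq:aug} for $a$ and $\tau a$ are those of the augmented $q$-Onsager algebra.

\begin{proof}
We have $B(p)B(p')=\xi(pp')+(p,\tau p')\K_{|p'|}$, which gives the commutation relations. Put $q=v_a$. For $n+s=3$, iterating \eqref{eq:wick0} gives
\[
\xi(F_a^nF_{\tau a}F_a^s)=B_a^nB_{\tau a}B_a^s-\frac{B_a^2\big((1-q^{2n})q^{4s}\K_{\tau a}+(1-q^{2s})q^{4-4s}\K_a\big)}{(1-q^2)^2}.
\]
Insert this in the Serre relation and use $\sum_s(-1)^s\left[\begin{smallmatrix}3\\s\end{smallmatrix}\right]_qz^s=(1-q^2z)(1-z)(1-q^{-2}z)$. The result is \eqref{eq:aug}.

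The leading terms of the relations among the $B(p)$ are the defining relations of $\f_0$. So the algebra they present is spanned over $\T$ by lifts of a monomial basis of $\f_0$. By \eqref{eq:wick0}, these lifts map to a $\T$-basis of $\cM$.
\end{proof}

\section{A Drinfeld type presentation}\label{sec:Dr}

\subsection{The presentation}
Let $\cI$ be the kernel of the surjection $T(V)\to\cN$, and let $\cR$ be any homogeneous generating set of this ideal. It depends only on data inside $\U$. Explicit choices are given in \S\ref{sub:GF} and \S\ref{sub:rest}.

Let $\mathcal F=T(V)\otimes\f_0$ be the tensor algebra of the $\f_0$-bimodule $V\f_0$. In it, $xp=v^{-|x|\cdot|p|}px+e_p(x)$. Extend $\partial_x$ to a map $T(V)\to\mathcal F$ by $\partial_x(1)=0$ and
\begin{equation}\label{eq:leib}
\partial_x(yy')=v^{|x|\cdot|y'|}\partial_x(y)y'+y\,\partial_x(y').
\end{equation}
Take symbols $B(x)$, linear in $x\in V$. The \emph{Wick map} $\W$ from $\mathcal F$ to the algebra freely generated by $\cM$ and these symbols is the linear map with $\W(1)=1$ and
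\begin{equation}\label{eq:W}
\W(ym)=\W(y)\xi(m),\qquad \W(yx)=\W(y)B(x)-\W(\partial_{\tau x}y)\K_{|x|},
\end{equation}
for $y\in T(V)$, $m\in\f_0$ and $x\in V$. For instance $\W(x'x)=B(x')B(x)-\xi(\partial_{\tau x}x')\K_{|x|}$. The elements $\xi(\partial_xx')\in\cM$ are the modes of the \emph{Cartan currents}.

\begin{definition}\label{def:Dr}
Let $\Dr$ be the algebra generated by the $\K_\mu$, the $B(p)$ for $p\in\fP$, and the $B(x)$ for $x\in V$. The relations are those of Proposition~\ref{prop:M} together with
\begin{align}
\K_\mu B(x)&=v^{(\tau\mu-\mu)\cdot|x|}B(x)\K_\mu,\label{R1}\\
[B(x),B(p)]_{v^{-|x|\cdot|p|}}&=B(e_px)-v^{-|p|\cdot\tau|p|}B(e^*_{\tau p}x)\K_{\tau|p|},\label{R2}\\
\W(\rho)&=0\qquad(\rho\in\cR).\label{R3}
\end{align}
\end{definition}

By Lemma~\ref{lem:compat}, we may extend $\xi$ consistently to $\cN\f_0$ by putting $\xi(a)=\bS^{-n}\xi(S^na)$ for $n\gg0$.

\begin{theorem}\label{thm:main}
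For every affine $(\I,\tau)$ there is an isomorphism $\Phi:\Dr\to\tUi$ that is the identity on $\cM$ and sends $B(x)$ to $\xi(x)$. The map $\cN\otimes\cM\to\tUi$, $y\otimes u\mapsto\xi(y)u$, is bijective.
\end{theorem}

\begin{proof}
Proposition~\ref{prop:ver} below shows that $\Phi$ is a homomorphism, and that $\Phi\W(y)=\xi(\bar y)$, where $\bar y$ is the image of $y\in T(V)$ in $\cN$. It also shows that $\xi(y)\xi(m)=\xi(ym)$ for $y\in\cN$ and $m\in\f_0$.

\emph{Injectivity.} Filter $\Dr$ by the number of factors $B(x)$. Relations \eqref{R1} and \eqref{R2} move $\cM$ to the right without increasing this number. Modulo lower terms, $\W(y)$ is obtained from $y$ by replacing each $x$ with $B(x)$. By \eqref{R3} and induction, $\Dr=\W(Y)\cM$ for any graded complement $Y$ of $\cI$ in $T(V)$.

It therefore suffices to show that $\cN\otimes\cM\to\tUi$ is injective. After applying $\bS^n$, we may replace $\cN$ by $\f_>$. The map is then $y\otimes\xi(m)\K_\mu\mapsto\xi(ym)\K_\mu$. This is injective by Lemma~\ref{lem:N} and Proposition~\ref{prop:star}.

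\emph{Surjectivity.} The image $A=\xi(\cN)\cM$ is a subalgebra stable under $\bS^{\pm1}$. It contains $\T$. If $d(\al_j)\ge0$, then $F_j\in\f_0\f_>$ and so $B_j\in A$.

Let $d(\al_j)<0$, so that $t\al_j<0$. Take $k$ maximal with $w_{J_k}\cdots w_{J_m}\al_j<0$, and put $u=w_{J_{k+1}}\cdots w_{J_m}$. Then $u\al_j$ is a positive root in $\N J_k$. Since $u^{-1}$ keeps the simple roots of $J_k$ positive, $u\al_j$ is a simple root $\al_{j'}$. Hence $S_uF_j=F_{j'}$. By Lemma~\ref{lem:compat} and Theorem~\ref{thm:braid}, for some $j''\in J_k$ we have
\[
\bS(B_j)\in\bS_{J_1}\cdots\bS_{J_{k-1}}(B_{j''})\T=\xi\big(S_{w_{J_1}\cdots w_{J_{k-1}}}F_{j''}\big)\T\subset\xi(\f(t))\T\subset A .
\]
Thus $B_j\in A$, and $A=\tUi$.
\end{proof}

\subsection{Generating functions when $\tau$ fixes a special node}\label{sub:GF}
We first recall the currents of $\U$ from \cite[\S\S2--4]{Da15}. Put $n_i=1$ in untwisted types and in type $A_{2n}^{(2)}$, and $n_i=\al_i\cdot\al_i/2$ otherwise. Put $n_{ij}=\max(n_i,n_j)$. For $i\in\I_0$ and $k\in n_i\Z$, let $x_{i,k}$ and $\psi_{i,k}$ be the elements $X^-_{i,-k}$ and $\widetilde H^-_{i,-k}$ of \cite{Da15}. Write
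\[
x_i(z)=\sum_kx_{i,k}z^k,\qquad \psi_i(z)=\sum_{m\ge0}\psi_{i,m}z^m=\exp\sum_{m>0}h_{i,m}z^m .
\]
For $k\ge0$, $x_{i,k}\in\f$ is a root vector of weight $\al_i+k\de$, up to sign, and ${}_ir(x_{i,k})=\psi_{i,k}$ by \eqref{eq:comm}. The $h_{i,m}\in\f$ commute and are algebraically independent. Dominant translations fix them and shift the modes of $x_i(z)$. (The braid operators of \cite{Da15} differ from ours by signs, which disappear from $S$ on doubling $N$.) Moreover
\begin{equation}\label{eq:G}
x_j(w)\psi_i(z)=G_{ij}(z/w)\psi_i(z)x_j(w),\qquad G_{ij}(u)=\frac{1-v^{\al_i\cdot\al_j}u^{n_{ij}}}{1-v^{-\al_i\cdot\al_j}u^{n_{ij}}} .
\end{equation}
The one exception is the shortest node $i$ of $A_{2n}^{(2)}$, which we call \emph{exceptional}. For it,
\[
G_{ii}(u)=\frac{(1-v^4u)(1+v^{-2}u)}{(1-v^{-4}u)(1+v^2u)}.
\]
Write $\log G_{ij}(u)=\sum_mg_{ij,m}u^m$.

Let $\cN_\emptyset$ be the algebra generated by all $x_{i,k}$. By \cite[Notation 3.9, Theorem 9.4]{Da15} and the anti-involution $\Omega$ defined there, its defining relations are the vanishing of the following elements. Here $\Sym$ symmetrizes $k_1,k_2,\dots$.
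\begin{itemize}
\item[(D1)] $[x_{i,k+n_{ij}},x_{j,l}]_{v^{\al_i\cdot\al_j}}+[x_{j,l+n_{ij}},x_{i,k}]_{v^{\al_i\cdot\al_j}}$, if $c_{ij}\ne0$, unless $i=j$ is exceptional.
\item[(D2)] $\Sym[\cdots[[x_{j,l},x_{i,k_1}]_{v_i^{-c_{ij}}},x_{i,k_2}]_{v_i^{-c_{ij}-2}},\dots,x_{i,k_{1-c_{ij}}}]_{v_i^{c_{ij}}}$, if $i\ne j$ and either the type is untwisted or $c_{ij}\ge-1$.
\item[(D3)] $\Sym[[x_{j,l},x_{i,k_1+1}]_{v^2},x_{i,k_2}]$, if $c_{ij}=-2$ in a twisted type other than $A_{2n}^{(2)}$.
\item[(D4)] $\Sym\big((v^2+1)[[x_{j,l},x_{i,k_1+2}]_{v^3},x_{i,k_2}]_{v^{-1}}+[[x_{j,l},x_{i,k_1+1}]_{v^3},x_{i,k_2+1}]_v\big)$, if $c_{ij}=-3$ in type $D_4^{(3)}$.
\item[(D5)] For $i$ exceptional and, in the last line, $c_{ij}=-2$:
\begin{gather*}
\Sym\big([x_{i,k_1+2},x_{i,k_2}]_{v^2}-v^4[x_{i,k_1+1},x_{i,k_2+1}]_{v^{-6}}\big),\\
\Sym[[x_{i,k_1+1},x_{i,k_2}]_{v^2},x_{i,k_3}]_{v^4},\\
\Sym\big((v^2+v^{-2})[[x_{j,l},x_{i,k_1+1}]_{v^2},x_{i,k_2}]+v^2[[x_{i,k_1+1},x_{i,k_2}]_{v^2},x_{j,l}]_{v^{-4}}\big).
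\end{gather*}
\end{itemize}

For the level with $d(\al_i)=1$ for all $i\in\I_0$, the $x_{i,k}$ are a basis of $V$, and $\cN=\cN_\emptyset$. For any $d$ that is positive on all these $\al_i$, comparing characters gives $\f_0=\Q(v)[h_{i,m}]$. By \eqref{eq:G}, $x_{j,k}\triangleleft h_{i,m}=g_{ij,m}x_{j,k+m}$. So $\partial_{x_{i,k}}(x_{i,l})$ depends only on $l-k$. Taking $k=0$ in \eqref{eq:stable} gives
\begin{equation}\label{eq:psi}
\partial_{x_{i,k}}(x_{j,l})=\de_{ij}\,\psi_{i,l-k}/(1-v_i^2).
\end{equation}
Since $\triangleleft$ is an action, \eqref{eq:contr} shows that $m\mapsto(m,\psi_j(w))$ is multiplicative. Thus $\psi_j(w)$ is group-like for $r_0$. The $h_{i,m}$ are therefore a basis of the primitive elements, and $(h_{i,m},h_{j,m})=g_{ij,m}$.

Now let $\tau$ fix a special node, and label that node $0$. Then $\tau x_{i,k}=\epsilon^kx_{\tau i,k}$ with $\epsilon=o(i)o(\tau i)$, where $o$ is the sign function of \cite{Da15}. This sign does not depend on $i$. Put
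\[
C=\epsilon\K_\de,\qquad B_i(z)=\xi(x_i(z)),\qquad \Theta_i(z)=\xi(\psi_i(z)).
\]
For nodes $i_1,i_2,\dots$ and variables $z_1,z_2,\dots$, put $\mathsf B_s=B_{i_s}(z_s)$ and
\[
\Gamma_{su}=\frac{\de_{i_s,\tau i_u}}{1-v_{i_s}^2}\sum_{k\in n_{i_s}\Z}(Cz_sz_u)^k\;\Theta_{i_s}(z_s)\K_{\al_{i_u}},\qquad
\gamma_{su}=\frac{v^{\al_{i_s}\cdot\al_{i_u}}}{G_{i_si_u}(z_s/z_u)} .
\]
Here $\gamma_{su}$ is expanded in powers of $z_s/z_u$. Define series $\W_{1\cdots n}$ by $\W_\emptyset=1$ and
\begin{equation}\label{eq:WGF}
\W_{1\cdots n}=\W_{1\cdots n-1}\mathsf B_n-\sum_{s<n}\Big(\prod_{s<u<n}\gamma_{su}\Big)\W_{1\cdots\widehat s\cdots n-1}\,\Gamma_{sn}.
\end{equation}
Every coefficient is a finite sum. In twisted types only the following two cases are needed:
\[
\W_{12}=\mathsf B_1\mathsf B_2-\Gamma_{12},\qquad
\W_{123}=\mathsf B_1\mathsf B_2\mathsf B_3-\Gamma_{12}\mathsf B_3-\mathsf B_1\Gamma_{23}-\gamma_{12}\mathsf B_2\Gamma_{13}.
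\]

\begin{theorem}\label{thm:GF}
Let $\tau(0)=0$, in any affine type. Then $\tUi$ is generated by the $\K_\mu$ and the coefficients of $B_i(z)\in\tUi[[z^{\pm n_i}]]$ and $\Theta_i(z)\in1+z^{n_i}\tUi[[z^{n_i}]]$, for $i\in\I_0$. The defining relations are \eqref{eq:K}, the relations
\begin{gather*}
\K_\mu B_j(w)=v^{(\tau\mu-\mu)\cdot\al_j}B_j(w)\K_\mu,\qquad [\K_\mu,\Theta_j(w)]=[\Theta_i(z),\Theta_j(w)]=0,\\
B_j(w)\Theta_i(z)=\frac{G_{ij}(z/w)}{G_{\tau i,j}(Czw)}\,\Theta_i(z)B_j(w),
\end{gather*}
and the relations obtained from {\rm(D1)--(D5)} by replacing each monomial $x_{i_1,k_1}\cdots x_{i_n,k_n}$ with the coefficient of $z_1^{k_1}\cdots z_n^{k_n}$ in $\W_{1\cdots n}$.
\end{theorem}

\begin{proof}
Apply Theorem~\ref{thm:main} with $\cR$ given by (D1)--(D5). With $H_{i,m}=B(h_{i,m})$, relation \eqref{R2} reads
\[
[B_{j,k},H_{i,m}]=g_{ij,m}B_{j,k+m}-g_{\tau i,j,m}B_{j,k-m}C^m .
\]
By \eqref{eq:wick0}, $\Theta_i(z)H_{i,m}=\xi(\psi_i(z)h_{i,m})+g_{i,\tau i,m}(Cz)^m\Theta_i(z)$. This determines $z\Theta_i'(z)$ and gives
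\[
\Theta_i(z)=G_{i,\tau i}(Cz^2)^{-1/2}\exp\textstyle\sum_mH_{i,m}z^m .
\]
So the $H_{i,m}$ may be replaced by the coefficients of $\Theta_i(z)$, and \eqref{R2} exponentiates to the stated relation. Finally, substitute \eqref{eq:psi} in \eqref{eq:leib} and move $\psi_{i_s}(z_s)$ to the right by \eqref{eq:G}. This turns \eqref{eq:W} into \eqref{eq:WGF}.
\end{proof}

In untwisted types this is a form of the known presentation, with $\K_{\al_i}$ and $\Theta_i(z)$ renormalized.

\subsection{The remaining diagrams}\label{sub:rest}
Suppose that $\tau$ fixes no special node. Then the type is not $G_2^{(1)}$, $D_4^{(3)}$ or $A_{2n}^{(2)}$. We work in standard position, where $\hL=\{\al_a,\ n_a\de-\al_a\mid a\in L\}$.

A root of level one belongs to the \emph{family} $i\in\I_0\setminus L$ if it lies in $\al_i+\Z\de+\sum_{a\in L}\Z\al_a$. The involution $\tau$ induces a permutation $i\mapsto i^*$ of the families. Each $t^n$ is an initial segment of a regular dominant translation, so $\cN\subset\cN_\emptyset$. In particular $x_{i,k}=\pm x_{\al_i+k\de}$ for $i\notin L$.

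Let $\{p_{i,m}\}$ be the basis dual to $\{h_{i,m}\}$. For $b\in\hL$ write $e_b=e_{F_b}$. Extend $e=e_b$ and $e=e_b^*$ to $T(V)$ by the rule $e(yy')=v^{-b\cdot|y'|}e(y)y'+y\,e(y')$.

Let $\cR_0\subset T(V)$ consist of two kinds of elements.
\begin{itemize}
\item[(i)] The elements (D1)--(D3) with $i,j\notin L$.
\item[(ii)] The elements (D2), (D3) with $i\notin L$, $j\in L$, $c_{ij}<0$ and $l=-n_{ij}$. In these the innermost bracket is read as an element of $V$, through the identity
\[
[x_{j,l},x_{i,k}]_{v^{-\al_i\cdot\al_j}}=-e_{\al_j}(x_{i,k+l}),
\]
which is an instance of (D1).
\end{itemize}

\begin{theorem}\label{thm:rest}
The data in Definition~\ref{def:Dr} are as follows.
\begin{enumerate}
\item The $p_{i,m}$ with $i\notin L$ form a basis of $\fp$. The pairing $(p_{i,m},p_{j,m})$ is the $(i,j)$ entry of the inverse of the matrix $(g_{ij,m})$, indexed by the nodes $i,j\in\I_0$ with $n_i,n_j\mid m$.
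\item Let $\beta$ lie in family $j$, let $b\in\hL$, and let $s$ be maximal such that $\beta-sb$ is a root. Put $x_\mu=0$ if $\mu$ is not a root. Then
\begin{gather*}
e_b(x_\beta)=\pm[s+1]_{v_b}x_{\beta+b},\qquad e_{p_{i,m}}(x_\beta)=\pm\de_{ij}x_{\beta+m\de},\\
\tau x_\beta=\pm x_{\tau\beta},\qquad \tau p_{i,m}=\pm p_{i^*,m}.
\end{gather*}
The signs are those of the corresponding identities in $\hg$ at $v=1$.
\item One may take for $\cR$ the closure of $\cR_0$ under all $e_b$ and $e_b^*$, $b\in\hL$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) Let $p\in\fp_{m\de}$. Its left factors of weight other than $0$ and $m\de$ have positive level. So they are also positive for $Md+d'$ with $M\gg0$, where $d'(\de)=0$ and $d'(\al_i)=1$ for all $i\in\I_0$. By Lemma~\ref{lem:dec} for this form, $p$ is a primitive element of $\Q(v)[h_{i,m}]$. Hence it is a linear combination of the $h_{i,m}$.

We have $[x_{j,k},p_{i,m}]=\de_{ij}x_{j,k+m}$, and $p$ commutes with $x_{a,0}$ for $a\in L$. So $p$ lies in the span of the $p_{i,m}$ with $i\notin L$. The dimensions agree by Lemma~\ref{lem:f0}.

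(2) The formula for $\tau x_\beta$ holds because $\tau$ is an isometry. By symmetry under $\tau$, we may assume that $b=\al_a$ is simple. Put $q=v_b$. On translates lying in $V_+$ we have $e_b^*=r_a/(1-q^2)$, and the Leibniz rule for $r_a$ gives
\[
(e_b^*e_b-q^{-2}e_be_b^*)x_\beta=\frac{1-v^{-2\beta\cdot b}}{1-q^2}\,x_\beta .
\]
A $b$-string of roots of level one has at most three elements. Let $\beta$ be its lowest root, so that $e_b^*x_\beta=0$.
\begin{itemize}
\item If the string has two elements, then $e_bx_\beta$ has the same norm as $x_\beta$, hence as $x_{\beta+b}$.
\item If it has three, then $v_\beta=v_{\beta+2b}=q^2$ and $v_{\beta+b}=q$. The norms of $e_bx_\beta$ and $e_b^2x_\beta$ are $1/(1-q^2)$ and $[2]_q^2/(1-q^4)$.
\end{itemize}
This proves the formula for $e_b$.

The formula for $e_{p_{i,m}}$ holds for $\beta\in\al_j+\Z\de$. Every root of family $j$ is joined to such a root by steps $\pm b$ with $b\in\hL$, since the positive loop algebra is generated by the spaces $\hg_{\al_i+k\de}$. As $e_{p_{i,m}}$ commutes with all $e_b$, the formula holds in general. The identity $e_{\tau p}=\tau e_p\tau$ now gives $\tau p_{i,m}$.

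(3) Let $\cL\subset\U$ be generated by the torus $\U^0$ and the $X^\pm_{a,k}$, $a\in L$. The nodes of $L$ give commuting copies of quantum affine $\mathfrak{sl}_2$ \cite{Be94,Da12}. So $\cL$ is generated by $\U^0$, the $F_b$ and the $E_b=\Omega(F_b)$ for $b\in\hL$, and $\cL\subset\f_0\U^0\U^+$. By translation and the triangular decomposition, $\cN\otimes\cL\to\U$ is injective. For $x\in V$,
\begin{equation}\label{eq:EF}
F_bx=v^{b\cdot|x|}(xF_b-e_bx),\qquad [E_b,x]=-v_b\,e_b^*(x)K_b .
\end{equation}
For simple $b$, the second identity follows from \eqref{eq:comm} after a translation. For the other $b$, apply $\tau$.

Thus $V\cL$ is an $\cL$-bimodule. Its tensor algebra is $T(V)\otimes\cL$, and \eqref{eq:EF} holds in it for all $x\in T(V)$. The kernel of its map to $\U$ is $\cI\otimes\cL$. So $\cI$ is stable under $e_b$ and $e_b^*$, and $\cR\subset\cI$. Let $\cI'$ be the ideal of $T(V)$ generated by $\cR$. By \eqref{eq:EF}, $\cI'\otimes\cL$ is a two-sided ideal; let $\mathcal Q$ be the quotient. The map $\mathcal Q\to\U$ is injective in levels $0$ and $1$.

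We claim that the elements $x_{i,k}\in\mathcal Q$, $i\in\I_0$, satisfy (D1)--(D3). The relations of level $\le1$ hold by this injectivity, and those in $\cR_0$ hold by construction. It remains to treat the relations of kind (ii) for other values of $l$. For $j\in L$ and $0\ne m\in n_j\Z$, the Drinfeld generator $H_{j,-m}$ of $\U$ lies in $\cL$. Its commutator with the relation for $l$ is, up to an invertible central factor, the relation for $l+m$ plus a combination of relations for $l$. This proves the claim.

Hence the subalgebra of $\mathcal Q$ generated by the $x_{i,k}$ maps isomorphically onto $\cN_\emptyset$. It contains $V$, by $V\subset\cN_\emptyset$ and injectivity in level one. So $T(V)/\cI'$ embeds in $\U$, which means $\cI'=\cI$.
\end{proof}

Parts (1) and (2) determine the operators $e_p^*$ and, through \eqref{eq:contr} and \eqref{eq:wick0}, the Cartan currents. So every relation of Definition~\ref{def:Dr} can be written out from the root system alone.

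\begin{example}
For the reflection of $A_{2r-1}^{(1)}$ without fixed nodes, $r\ge2$, we have $L=\{r\}$ and $i^*=2r-i$. The families $r\pm1$ each contain two real currents, and every other family contains one. The Cartan currents of the families $r\pm1$ are $2\times2$ matrices. Their entries do not commute: by \eqref{eq:contr}, $\xi(\partial_{x_\beta}x_{\beta+b})$ is a nonzero multiple of $B_b$ whenever $\beta+b$ is a root and $b\in\hL$.
\end{example}

\section{Verification of the relations}\label{sec:ver}

We first multiply elements of $\f$, and then translate.

\begin{lemma}\label{lem:prod}
Let $m\in\f_0$, $p\in\fP$ and $x\in V_+$. Then
\begin{align}
\xi(y)\xi(m)&=\xi(ym)\qquad(y\in\f_>),\label{P1}\\
\xi(y)\xi(x)&=\xi(yx)+\xi(\partial_{\tau x}y)\K_{|x|}\qquad(y\in T(V_+)),\label{P2}\\
\xi(p)\xi(x)&=\xi(px)+v^{|p|\cdot(|x|-\tau|p|)}\xi(e^*_{\tau p}x)\K_{\tau|p|}.\label{P3}
\end{align}
In \eqref{P2} tensors are replaced by their products. In \eqref{P3} we assume $0\ne|x|-\tau|p|\in\N\I$.
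\end{lemma}

\begin{proof}
In \eqref{eq:star}, a term survives only if $a_1$ and $b_2$ have the same level. We read off the levels from Lemma~\ref{lem:dec}.

A nonscalar $y_1$ has positive level, whereas $m_2$ has level $\le0$. This gives \eqref{P1}.

The only right factor of $x$ of positive level is $x$ itself. So $\xi(y)\xi(x)=\xi(yx)+\xi(y^\circ)\K_{|x|}$, where
\[
y^\circ=\sum v^{|y_1|\cdot|y_2|}(\tau x,y_1)y_2 .
\]
A left factor of level one in a product of two elements of $\f_>$ comes from exactly one of them. Hence $y\mapsto y^\circ$ obeys the rule \eqref{eq:leib} for $\partial_{\tau x}$. It agrees with $\partial_{\tau x}$ on $V_+$ by \eqref{eq:stable}. This gives \eqref{P2}.

In \eqref{P3}, the height of $|x|$ exceeds that of $|p|$, so the right factor $x$ cannot be paired. All other $x_2$ have level $\le0$, while $p_1$ has level $\ge0$. So only level zero contributes, and $p_1$ is $1$ or $p$. Now use \eqref{eq:stable}.
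\end{proof}

\begin{lemma}\label{lem:SK}
We have $\bS(\K_\mu)=\K_{t\mu}$ for all $\mu\in Q$.
\end{lemma}

\begin{proof}
We may assume $d\ne0$. By Theorem~\ref{thm:braid} and \eqref{eq:K}, $\bS(\K_\mu)=\chi(\mu)\K_{t\mu}$ for a character $\chi$ of $Q$. For $x\in V_+$, \eqref{P2} gives
\[
\xi(\tau x)\xi(x)=\xi((\tau x)x)+(x,x)\K_{|x|}.
\]
Apply $\bS$ and compare with the same identity for $Sx$. By Lemma~\ref{lem:compat}, $\chi(|x|)=1$. Thus $\chi$ is trivial on the positive roots of level one, hence on $N\de$, and hence on all roots of level one. By \eqref{eq:gen} it is trivial on all roots of nonzero level.

These include the simple roots. Indeed, $d(\al_j)=0$ forces $\al_j+\al_{\tau j}\in\Z\de$, so that $\I=\{j,\tau j\}$ and $d=0$.
\end{proof}

\begin{proposition}\label{prop:ver}
The elements $B(x)=\xi(x)$ of $\tUi$ satisfy \eqref{R1}--\eqref{R3}. With this substitution, $\W(a)=\xi(\bar a)$ for all $a\in\mathcal F$, where $\bar a$ is the image of $a$ in $\cN\f_0$. Moreover \eqref{P1} holds for all $y\in\cN$.
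\end{proposition}

\begin{proof}
The operations $\tau$, $e_p$, $e_p^*$ and $\partial_x$ are compatible with $S$. The translation $t$ preserves the form on $Q$ and fixes the weights of $\f_0$. A high power of $S$ moves any given elements into the range of Lemma~\ref{lem:prod}. Apply that lemma and then the inverse power of $\bS$. By Lemma~\ref{lem:SK}, we find that \eqref{P1} holds for all $y\in\cN$, and that \eqref{P2} and \eqref{P3} hold for all $x\in V$ and $y\in T(V)$. Relation \eqref{R1} follows in the same way from Proposition~\ref{prop:star}.

Subtracting $v^{-|x|\cdot|p|}$ times \eqref{P3} from $\xi(x)\xi(p)=\xi(xp)$ gives \eqref{R2}. By \eqref{P1} and \eqref{P2}, the map $a\mapsto\xi(\bar a)$ satisfies the recursion \eqref{eq:W}, so it equals $\W$. Since $\bar\rho=0$ for $\rho\in\cR$, we obtain \eqref{R3}.
\end{proof}

The proof of Theorem~\ref{thm:main} is now complete.

\appendix
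\section{Proof of Lemma~\ref{lem:compat}}\label{app}

By (B2) we may assume $w=w_J$. Put $a'=S_{w_J}a$. A reduced word of $w_J$ may begin or end with any $j\in J$. So (B1) and (B2) give
\[
a\in\f^J:=\textstyle\bigcap_{j\in J}\ker{}_jr,\qquad a'\in\bigcap_{j\in J}\ker r_j .
\]
Let $\f_J$, $\tU_J$ and $\tUi_J$ be the subalgebras whose generators are indexed by $J$. Multiplication $\f^J\otimes\f_J\to\f$ is bijective.

Let $\pi_J$ be the projection of $\tU$ that keeps the monomials $cK_\mu K'_\nu e$, with $c\in\f$ and $e\in\U^+_\gamma$, for which $\gamma$ and $\nu-\tau\mu$ lie in $\Z J$. Then $\pi\pi_J=\pi$, and $\pi_J$ commutes with multiplication by $\tU_J$ on both sides. It also commutes with $\mathcal S_J$. Indeed, $\mathcal S_J$ preserves the subalgebras $\f\,\tU_J$ and $\tU_J\U^+$, the weights modulo $\Z J$, and the class of $\nu-\tau\mu$ modulo $\Z J$.

\smallskip
\emph{Step 1: $\pi_J(\tUi)\subset\f^J\tUi_J\T$.} Left multiplication by $B_i$ never decreases $\gamma$ or $\nu-\tau\mu$. So $\pi_J(B_iu)=\pi_J(B_i\pi_Ju)$ for $u\in\tUi$. It is therefore enough to check that $\pi_J(B_icg)\in\f^J\tUi_J\T$ for $c\in\f^J$ and $g\in\tUi_J\T$. Note that $r_{\tau i}$ preserves $\f^J$. If $i\notin J$, then \eqref{eq:comm} gives
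\[
\pi_J(B_icg)\in F_icg+r_{\tau i}(c)\T g,\qquad F_ic\in\f^J .
\]
If $i\in J$, then ${}_{\tau i}r(c)=0$ and $[F_i,c]_{v^{\al_i\cdot|c|}}\in\f^J$. By \eqref{eq:comm}, $[B_i,c]_{v^{\al_i\cdot|c|}}\in\f^J\T$. This proves Step 1.

\smallskip
\emph{Step 2: $\pi_J\xi(a)=a$.} Write $\pi_J\xi(a)=\sum c_kg_k$, where $g_k\in\tUi_J\T$ and the $c_k\in\f^J$ are linearly independent with $c_1=a$. Applying $\pi$ gives $a=\sum c_k\pi(g_k)$, with $\pi(g_k)\in\f_J\T$. So $\pi(g_k)=\de_{k1}$, and $g_k=\de_{k1}$ by Proposition~\ref{prop:star}.

\smallskip
\emph{Step 3.} Apply $\pi$ to \eqref{eq:int} with $u=\xi(a)$, one weight at a time. The left side gives $\pi(\bS_Ju)$. The right side gives
\[
\pi(\Upsilon_J\mathcal S_J\pi_Ju)=\pi(\Upsilon_Ja').
\]
The space $\bigcap_{j\in J}\ker r_j$ contains $a'$ and is stable under the maps ${}_jr$. By \eqref{eq:comm}, $\Upsilon^\gamma a'\in\f K'_\gamma$ modulo $\sum_i\tU E_i$. Hence $\pi(\Upsilon^\gamma a')=0$ for $\gamma\ne0$. Therefore $\pi(\bS_Ju)=a'$, that is, $\bS_J\xi(a)=\xi(a')$. \qed

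\end{document}
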